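\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\VolD}{\mathrm{VolD}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mix}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\begin{document}

\title{Volume distortion in abelian-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonsingular integer $m$-by-$m$ matrix $M$ defines an ascending HNN extension $\Gamma_M$ of $\Z^m$. For every $M$ with an eigenvalue off the unit circle and every $2\le k\le m$, we determine the $k$-volume distortion of $\Z^m$ in $\Gamma_M$. It is an explicit power of $n$ times an explicit power of $\log n$. This extends a theorem of Bennett, which treats $k=m$ with $M$ diagonalizable, and corrects it in one case. For the remaining matrices we give upper and lower bounds, which agree when there are at least $k$ Jordan blocks and the $k$ largest differ in size by at most one. We deduce two conjectures of Bennett.
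\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A cycle in a subspace $X_0$ of a space $X$ may become much cheaper to fill once the filling is allowed to leave $X_0$. A large circle on a horosphere in hyperbolic space is the standard example. Gersten \cite{gersten} turned this saving into an invariant of subgroups in the case of area, and Bennett \cite{bennett} did so in all dimensions.

\begin{definition}
Suppose a finite $K(G,1)$ contains a $K(H,1)$ for a subgroup $H$ as a subcomplex, and let $X\supset X_0$ be their universal covers. The \emph{$k$-volume distortion} $\VolD^k(n)$ is the least number such that every integral $(k-1)$-cycle of $X_0$ that bounds a chain of at most $n$ cells in $X$ bounds a chain of at most $\VolD^k(n)$ cells in $X_0$.
\end{definition}

We write $f\preceq g$ if $f(n)\le Cg(Cn+C)+Cn+C$ for some $C$, and $f\asymp g$ if also $g\preceq f$. Up to $\asymp$, the function $\VolD^k$ does not depend on the complexes \cite[Theorem 3.1.1]{bennett}. (All references to \cite{bennett} are to the arXiv version.) The subgroup is \emph{$k$-volume undistorted} if $\VolD^k\asymp n$.

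Throughout this paper $H=\Z^m$, and $G$ is the group
$$\Gamma_M=\langle \Z^m,t\mid txt^{-1}=Mx\text{ for }x\in\Z^m\rangle,$$
where $M$ is an integer matrix with $d=|\det M|\ge1$. The main computation of \cite{bennett} is a formula for $\VolD^m$ when $M$ is diagonalizable. For $k<m$, or in the presence of Jordan blocks, that paper gives lower bounds and the general upper bound $n^{k/(k-1)}$. These were enough to prove a conjecture of Gersten on area distortion, and we know of no later improvement. Bennett proposed the following.

\begin{conjecture}[{\cite[Conjecture 3]{bennett}}]\label{conjtop}
If $M$ has an eigenvalue off the unit circle, then $\VolD^m$ is the same as for the diagonal matrix formed from the absolute values of the eigenvalues of $M$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 4]{bennett}}]\label{conjfin}
For $2\le k<m$, the matrices of finite order are the only ones for which $\Z^m$ is $k$-volume undistorted in $\Gamma_M$.
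\end{conjecture}

Our main theorem removes both the restriction on $k$ and the diagonalizability hypothesis. To state it, let $D$ be the real matrix obtained from the complex Jordan form of $M$ by replacing each eigenvalue $\lambda$ with $\log|\lambda|$. Let $\mu_1\ge\dots\ge\mu_m$ be the eigenvalues of $D$, and let $a_1,\dots,a_c$ be the sizes of its blocks.

\begin{definition}
A \emph{selection} is a tuple of integers $\kk=(k_1,\dots,k_c)$ with $0\le k_i\le a_i$ and $\sum k_i=k$. Its \emph{weight} is the sum over $i$ of $k_i$ times the eigenvalue of the $i$th block, and its \emph{shear} is $s(\kk)=\sum k_i(a_i-k_i)$. The largest weight is
$$\delta=\mu_1+\dots+\mu_k,$$
and $\sigma$ denotes the largest shear among selections of weight $\delta$. If $\delta>0$, put
$$\alpha=\sum_{i=1}^k\max\{\mu_i,\delta\}-\delta,\qquad \nu=\sum_{\mu_i>\delta}\mu_i,\qquad \kappa=\sum_{\substack{\text{blocks with}\\ \text{eigenvalue }\delta}}\frac{a_i(a_i+1)}2,$$
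and
$$\Phi_D(n)=n^{1+\delta/\alpha}\,(\log n)^{(\sigma\nu-\kappa\delta)/\alpha}.$$
If $\delta\le0$, put $\Phi_D(n)=n$.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a nonsingular integer $m$-by-$m$ matrix with an eigenvalue off the unit circle, and let $2\le k\le m$. Then the $k$-volume distortion of $\Z^m$ in $\Gamma_M$ is
$$\VolD^k\asymp\max\{\Phi_D,\Phi_{-D}\}.$$
\end{theorem}

In the top dimension the formula simplifies.

\begin{cor}\label{top}
Let $m\ge2$, and let $M$ be any nonsingular integer matrix, with eigenvalues $\lambda_1,\dots,\lambda_m$. If $d=1$, then $\VolD^m\asymp n$. If $d>1$, put $\beta=\log d/\log\bigl(d^{-1}\prod_i\max\{|\lambda_i|,d\}\bigr)$. Then
$$\VolD^m(n)\asymp\begin{cases} n\,(n/\log n)^{\beta}&\text{if $d$ or $-d$ is an eigenvalue of $M$,}\\ n^{1+\beta}&\text{otherwise.}\end{cases}$$
Moreover, Conjecture \ref{conjtop} holds.
\end{cor}

For diagonalizable $M$ this agrees with \cite[Theorem 1.1.2]{bennett}, as restated in \S4.4 there, with one exception. That statement has a logarithmic factor only when exactly one eigenvalue is off the unit circle, whereas the factor is present whenever $\pm d$ is an eigenvalue. For example, let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The matrix $(3)\oplus A$ has $\VolD^3\asymp n^{3/2}(\log n)^{-1/2}$, rather than $n^{3/2}$.

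Below the top dimension the analogue of Conjecture \ref{conjtop} is false. By Theorem \ref{main}, the matrices
$$\begin{pmatrix}A&0\\0&A\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}A&I\\0&A\end{pmatrix}$$
have $3$-volume distortion $n^{3/2}(\log n)^{-1}$ and $n^{3/2}(\log n)^{-3/2}$ respectively.

The matrices not covered by Theorem \ref{main} are those for which $\Gamma_M$ is virtually nilpotent. Corollary \ref{top} handles them when $k=m$. For $k<m$ we prove the following.

\begin{theorem}\label{nil}
Suppose $M$ has infinite order and all of its eigenvalues lie on the unit circle. Let $2\le k<m$, and put
$$q(\kk)=\sum_i\frac{k_i(k_i+1)}2,\qquad \tau=\max_\kk\Bigl(s(\kk)+\max_ik_i-1\Bigr).$$
Then for every selection $\kk$,
$$n^{1+\frac{s(\kk)}{(k-1)s(\kk)+q(\kk)}}\preceq\VolD^k(n)\preceq n^{1+\frac{\tau}{(k-1)\tau+k}}.$$
Order the blocks so that $a_1\ge\dots\ge a_c$. If $c\ge k$ and $a_1\le a_k+1$, then $\tau=\sum_{i\le k}(a_i-1)$ and the upper bound is sharp.
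\end{theorem}

The lower bound for selections with all $k_i\le1$ is Bennett's \cite[Theorem 4.4.5]{bennett}. We do not close the gap in Theorem \ref{nil} for general block sizes, but the two theorems suffice to decide when there is any distortion.

\begin{cor}\label{fin}
Let $2\le k<m$. Then $\VolD^k\asymp n$ exactly when $M$ has finite order. Thus Conjecture \ref{conjfin} holds.
\end{cor}

In \S\ref{background} we set up the model space. In \S\ref{theory} we reduce the problem to a half-space and assemble the tools. The results above are proved in \S\ref{exs}. Most of the work is in the upper bounds: when $k<m$, a cycle in $\R^m$ has no canonical filling, and one has to be built from information obtained at several different heights.

\subsection{Acknowledgements}

Several ideas used here come from earlier work. The model spaces are those of Farb and Mosher \cite{farbmosher}. Cutting a filling at a well-chosen height, and testing sharpness on boxes, is the method of \cite{bennett}, where ideas of Brady and Forester \cite{bradyforester} are credited. Lemma \ref{round} is a version of the deformation theorem of Federer and Fleming \cite{ff}, with a randomly translated grid as in White \cite{white}. It records volume one direction at a time, as in Guth \cite{guth}. Applying Gagliardo's inequality to different components of a vector-valued function in different directions goes back to Strauss \cite{strauss}; see also \cite{svs,vs}. Filling a cycle through approximations at dyadic scales, as in \S\ref{nilsec}, follows Young \cite{young}.

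\section{Background}\label{background}

Until \S\ref{abc}, $D$ is any real $m$-by-$m$ matrix in Jordan form with real eigenvalues, $N$ is its nilpotent part, and $2\le k\le m$. The standard basis of a block of size $a$ is written $e_0,\dots,e_{a-1}$, with $Ne_r=e_{r+1}$ and $Ne_{a-1}=0$. The matrix $-D$ takes this form after changing the signs of some basis vectors. The symbols $\lesssim$ and $\approx$ hide positive multiplicative constants that depend only on $k$ and the matrix.

\subsection{Definitions}

\subsubsection{Chains}

Unless we say otherwise, chains are compact, polyhedral and integral, and we regard them as currents. The Euclidean volume (mass) of a chain $S$ in $\R^m$ is $V(S)$. For a cycle $z$, we write $FV(z)$ for the infimum of $V(S)$ over chains in $\R^m$ with $\partial S=z$.

Given linear coordinates $x_i$ and a set $I$ of $\dim S$ indices, the \emph{$I$-component} of $S$ is the signed measure $S_I(\psi)=\int_S\psi\,dx_I$. We write $\|\cdot\|$ for the total variation of a measure, and so also for the $L^1$ norm of a function. In standard coordinates $V(S)\approx\sum_I\|S_I\|$. Stokes' theorem reads
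\begin{equation}\label{stokes}
(\partial S)_I=\sum_{i\notin I}\pm\,\partial_iS_{I+i},
\end{equation}
where $I+i$ and $I-i$ denote adding and removing an index.

\subsubsection{The model space}

For a vector or multivector $v$ put $|v|_t=|e^{-tD}v|$. The dual norm on constant forms is $|\omega|_t=|\omega\circ e^{tD}|$, and $V_t$ denotes volume in this norm. Let $G_D$ be $\R^m\times\R$ with the metric $|dx|_t^2+dt^2$. We call $t$ the \emph{height}. The \emph{half-space distortion} is
$$\Delta_D(n)=\sup FV(z),$$
taken over $(k-1)$-cycles $z$ such that $z\times\{0\}$ bounds a chain $T$ in $\R^m\times[0,\infty)$ of $G_D$-volume at most $n$.

Given such a $T$, let $T_{s,t}$ be the projection to $\R^m$ of the part of $T$ with height in $[s,t)$, and put $z_t=z-\partial T_{0,t}$. Then $\partial T_{s,t}=z_s-z_t$, and for almost every $t$ the cycle $z_t$ is the slice of $T$ at height $t$. The coarea inequality and the definition of the dual norm give, for any constant $k$-form $\omega$,
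\begin{equation}\label{basic}
\int_0^\infty V_t(z_t)\,dt\le n,\qquad \int_{T_{s,t}}|\omega|\le n\sup_{s\le r\le t}|\omega|_r.
\end{equation}
In particular there is a height $t_0\in(0,1)$ with
\begin{equation}\label{tzero}
V(z_{t_0})\lesssim n,\qquad V(T_{0,t_0})\lesssim n.
\end{equation}

\section{General theory}\label{theory}

\subsection{Equivalence of definitions}

The following is a variant of \cite[Lemma 4.4.1]{bennett}.

\begin{prop}\label{reduce}
If $D$ is obtained from $M$ as in the introduction, then $\VolD^k\asymp\max\{\Delta_D,\Delta_{-D}\}$.
\end{prop}

\begin{proof}
The mapping torus of the self-covering of the $m$-torus induced by $M$ is a $K(\Gamma_M,1)$. Triangulate it piecewise linearly, with the torus as a subcomplex. Its universal cover $X$ is the product of $\R^m$ with a tree, and $X_0$ is the copy of $\R^m$ over a base vertex. Collapsing the tree by its height function gives a map $\pi\colon X\to\R^m\times\R$ which is affine on simplices. A copy of $\R^m$ at height $i\in\Z$ carries the norm $|M^{-i}v|$.

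By the real Jordan decomposition, after a linear change of coordinates $M$ is the product of $e^D$ and a commuting matrix whose powers, positive and negative, are bounded. Thus $\pi\colon X\to G_D$ is uniformly bilipschitz on each simplex and identifies $X_0$ with $\R^m\times\{0\}$. A line through the base vertex along which height is monotone gives a Lipschitz section of $\pi$ whose image contains $X_0$.

Suppose $z\subset X_0$ bounds a chain of $n$ cells in $X$. Apply $\pi$ and cut the image at height zero. This writes $z$ as a sum of two cycles, one bounding in each half-space with volume at most $Cn$. Hence $FV(z)\le\Delta_D(Cn)+\Delta_{-D}(Cn)$.

We now use the deformation theorem \cite{ff}, \cite[\S10.3]{echlpt}. In $X$ or in $X_0$, it replaces a Lipschitz chain with simplicial boundary by a simplicial chain with the same boundary, increasing volume by at most a constant factor. It also joins any Lipschitz cycle $w$ to a simplicial cycle by a chain of volume $\lesssim V(w)$. The first statement gives $\VolD^k\preceq\max\{\Delta_D,\Delta_{-D}\}$.

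Conversely, let $z$ and $T$ be as in the definition of $\Delta_D(n)$. By \eqref{tzero} and the second statement, there is a simplicial cycle $z'$ in $X_0$ with $FV(z-z')\lesssim n$. Lifting $T$ by the section and deforming, we fill $z'$ in $X$ with at most $Cn$ cells. So $FV(z)\lesssim n+\VolD^k(Cn)$. The lower half-space is treated in the same way.
\end{proof}

\begin{lemma}\label{growth}
In a block of size $a$, for $0\le b\le a$ and $t\ge0$,
$$\bigl\|{\textstyle\bigwedge^b}e^{tN}\bigr\|\approx|e^{tN}(e_0\wedge\dots\wedge e_{b-1})|\approx(1+t)^{b(a-b)}.$$
Consequently $\|\bigwedge^ke^{tD}\|\lesssim e^{\delta t}(1+t)^\sigma$ on $\R^m$, and $\Delta_D(n)\lesssim n$ if $\delta<0$ or $\delta=\sigma=0$.
\end{lemma}

\begin{proof}
Let $A_te_r=t^re_r$. Then $e^{tN}=A_te^NA_t^{-1}$, so the minor of $e^{tN}$ with rows $I'$ and columns $I$ is a constant times $t^{\sum I'-\sum I}$. The exponent is largest, and equals $b(a-b)$, when $I$ consists of the first $b$ indices and $I'$ of the last $b$. That constant is the Wronskian at $x=1$ of the polynomials $x^r/r!$ with $a-b\le r<a$. It is nonzero, because a nontrivial combination of these is $x^{a-b}$ times a polynomial of degree less than $b$, and so cannot vanish to order $b$ at $1$.

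For the second claim, split $\bigwedge^k\R^m$ into one invariant summand for each selection. The last claim follows by projecting all of $T$ to $\R^m$ and using \eqref{basic}.
\end{proof}

\subsection{Rounding to a grid}

Divide the coordinates into two sets $F$ and $E$, where $F$ may be empty. We use the same letters for the subspaces they span. Fix a \emph{mesh} $\ell>0$. For $J\subset E$, let $\chi_J$ be Lebesgue measure on the cube of side $\ell$ centered at $0$ and spanned by the directions $E\setminus J$.

\begin{lemma}\label{round}
Take a uniformly random translate of the cubical grid of mesh $\ell$ in $E$. There are additive operators $Q$ and $H$, almost surely defined on any given chain, with $Q-\mathrm{id}=\partial H+H\partial$ and the following properties.
\begin{itemize}
\item[(i)] $\Ex\|(QS)_I\|\le\|S_I\|$ and $\Ex\|(HS)_I\|\le\ell\sum_{i\in I\cap E}\|S_{I-i}\|$.
\item[(ii)] $QS=\sum_cS^c\times c$, where $c$ runs over the cells of the grid and $S^c$ is a chain in $F$. Suppose $c$ has directions $J$ and center $b_c$, and $|F|+|J|=\dim S$. Then $S^c$ is given by the integer-valued function $(S_{F\cup J}*\chi_J)(\cdot,b_c)$ on $F$.
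\end{itemize}
The operators do not depend on the choice of coordinates within $F$.
\end{lemma}

\begin{proof}
First take a single coordinate $i\in E$. Cut $S$ along the hyperplanes $x_i=\text{const}$ that lie halfway between consecutive grid values. Move each piece in the $x_i$ direction onto the middle hyperplane of its slab. Let $H_iS$ be the sum of the prisms swept out, and put $Q_i=\mathrm{id}+\partial H_i+H_i\partial$. By the homotopy formula, $Q_iS$ has two parts. One is the sum of the projected pieces. The other is the sum, over the cutting hyperplanes, of the slice of $S$ times the $x_i$-interval of length $\ell$ centered on that hyperplane.

The first part has $I$-components only for $i\notin I$, and their norm is at most $\|S_I\|$. The second has $I$-components only for $i\in I$. Their expected norm is at most the integral over $s\in\R$ of the norm of the $(I-i)$-component of the slice at $x_i=s$. This integral is $\|S_I\|$, by Fubini's theorem on each simplex. The prisms have $I$-components only for $i\in I$, of norm at most $\ell\|S_{I-i}\|$.

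Now number the coordinates of $E$ from $1$ to $e$, and set $Q=Q_e\cdots Q_1$ and $H=\sum_iH_iQ_{i-1}\cdots Q_1$. The offsets in different coordinates are independent, so (i) follows. On expanding the product $Q$, we find that $S^c$ is the projection to $F$ of the slice of $S$ by $F\times c^*$. Here $c^*$ is the \emph{dual cube}, of side $\ell$, centered at $b_c$ and spanned by $E\setminus J$. In the situation of (ii), the multiplicity of $S^c$ at $x$ is therefore the intersection number of $S$ with $\{x\}\times c^*$. On each simplex of $S$ this is the value of $S_{F\cup J}*\chi_J$ at $(x,b_c)$.
\end{proof}

\subsection{Two inequalities}

We use Lagrange interpolation in the following form. If $m^2+1$ points $t_l\in[0,h]$ are pairwise at distance $\gtrsim h$, then there are numbers $c_l$ with $|c_l|\lesssim1$ such that
\begin{equation}\label{lagrange}
y(0)=\sum_lc_l\,y(t_l)
\end{equation}
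for every vector-valued polynomial $y$ of degree at most $m^2$. On every exterior power of $\R^m$, the map $e^{-tN}$ is such a polynomial in $t$.

Next suppose $f=\dim F\ge1$, and let $f'=f/(f-1)\in(1,\infty]$. For a function $u$ on $F\times E$ define
$$\mix u=\inf\Bigl\{\int_E\|u'(\cdot,b)\|_{L^{f'}(F)}\,db+\|u''\|\ :\ u=u'+u''\Bigr\}.$$
This norm is monotone in $|u|$ and invariant under translations. It does not increase under convolution with a probability measure.

\begin{lemma}\label{gag}
Let $g_1,\dots,g_f\ge0$ be bounded functions on $F\times E$ with compact support. When $f=1$, it is enough that the $F$-coordinate is bounded below on the support. If $v_1,\dots,v_f$ is a basis of $F$, then
$$\mix{\min_ig_i}\le|\det(v_1,\dots,v_f)|^{-1/f}\sum_i\|\partial_{v_i}g_i\|.$$
\end{lemma}

\begin{proof}
A linear change of variables reduces us to the standard basis. Fix $b\in E$. Almost everywhere, $g_i(\cdot,b)$ is at most its essential variation $G_i$ along the line in direction $i$, which is a function of the other $f-1$ variables. For $f\ge2$, Gagliardo's inequality \cite{gagliardo} states that
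$$\int_{\R^f}\prod_iG_i^{1/(f-1)}\le\prod_i\Bigl(\int_{\R^{f-1}}G_i\Bigr)^{1/(f-1)}.$$
So the $L^{f'}$ norm of $\min_ig_i(\cdot,b)$ is at most the geometric mean of the numbers $\|\partial_ig_i(\cdot,b)\|$, and hence at most their sum. For $f=1$ this bound is immediate. Now integrate over $b$.
\end{proof}

\section{Examples}\label{exs}

\subsection{A motivating example}

The boundary of a $k$-dimensional box in $\R^m$ can be filled in $G_D$ by raising a wall of height $h$ over each face and adding a lid. Suppose $D$ is diagonal and the box lies along the eigendirections of $\mu_1,\dots,\mu_k$. Then the lid has shrunk by the factor $e^{-\delta h}$, and at height $t$ the face omitting direction $i$ is scaled by $e^{(\mu_i-\delta)t}$. So the volume of that wall is concentrated at the bottom if $\mu_i<\delta$, is concentrated at the top if $\mu_i>\delta$, and is spread over all heights if $\mu_i=\delta$. Accordingly, we will examine a general filling near the bottom, near the top, and at several heights in between.

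\subsection{Half-spaces}

\begin{theorem}\label{half}
If $\delta>0$, then $\Delta_D\asymp\Phi_D$.
\end{theorem}

Write $\R^m=P\oplus R\oplus E$, where the summands collect the blocks with eigenvalue greater than, equal to, and less than $\delta$. Put
$$F=P\oplus R,\qquad p=\dim P,\qquad f=\dim F,\qquad j=k-f.$$
Since $\mu_k\le\delta/k<\delta$, we have $j\ge1$. For large $h$ set
$$\Lambda=e^{\delta h}h^\sigma,\qquad n_h=e^{\nu h}\Lambda^{k-p-1}h^\kappa=e^{\alpha h}h^{\sigma(k-p-1)+\kappa}.$$
Here we used $\alpha=\nu+(k-p-1)\delta>0$. The same identity gives $\Lambda n_h\approx\Phi_D(n_h)$. So it suffices to find constants $\theta,C>0$ such that, for all large $h$,
\begin{equation}\label{goal}
\Delta_D(\theta n_h)\lesssim\Lambda n_h\qquad\text{and}\qquad\Delta_D(Cn_h)\ge\Lambda n_h.
\end{equation}

Define a \emph{rescaled basis} by replacing each standard basis vector $e$ of $P$ with $e^{hD}e$, each $e_r$ in a block of $R$ with $\Lambda h^{r+1}e_r$, and each standard basis vector $e$ of $E$ with $\Lambda e$. In this subsection the coordinates $x_i$, the components of chains, and the norms of measures and functions all refer to the rescaled basis. The symbols $V$, $V_t$ and $|\cdot|_t$ keep their meaning.

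The rescaled unit cube in $F$, multiplied by a rescaled unit $j$-cube in $E$, has Euclidean volume $\Lambda n_h$. For large $h$ the change of basis stretches every vector of $F$ by at least $\Lambda$. Hence its $k$th exterior power has norm $\Lambda n_h$, and
\begin{equation}\label{convert}
V(S)\le\Lambda n_h\sum_I\|S_I\|\qquad\text{for every $k$-chain $S$.}
\end{equation}

\subsubsection{The upper bound}

If $f=0$, then $\Phi_D(n)=n^{k/(k-1)}$, and the bound follows from \eqref{tzero} and the Euclidean isoperimetric inequality. So assume $f\ge1$. Let $T$ fill $z$ with volume at most $n=\theta n_h$. The constant $\theta\le1$ will be fixed at the end. Implied constants do not depend on it, and $h$ is large in terms of it.

Call a quantity \emph{negligible} if it is $\lesssim e^{-ch}$ for some constant $c>0$. The \emph{degree} of an index set $I$ is $|I\cap E|$. A set of $k$ indices is either of the form $F\cup J$ with $|J|=j$, in which case we call it \emph{principal}, or has degree greater than $j$. The letter $J$ will always denote a $j$-element subset of $E$.

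\medskip\noindent\emph{Step 1: choosing heights.}
Number the coordinates so that $x_i$ belongs to the eigenvalue $\mu_i$, and put $\gamma_i=\max\{\delta-\mu_i,0\}$. From the definition of the rescaled basis,
$$|dx_i|_t\lesssim h^Ce^{-\gamma_ih+C(h-t)}\qquad(0\le t\le h),$$
with $C$ depending only on $D$. The $\gamma_i$ vanish on $F$. Their $j$ smallest values on $E$ are $\gamma_{f+1},\dots,\gamma_k$, which are positive and add up to $\alpha$. So $\sum_{i\in I}\gamma_i$ is at least $\alpha$ if $I$ has degree $j$, and at least $\alpha+\gamma_k$ if $I$ has larger degree. We can therefore fix $\varepsilon\in(0,1/4)$ so that
\begin{equation}\label{slack}
n_h|dx_I|_t\text{ is negligible if $I$ has degree $>j$ and }(1-2\varepsilon)h\le t\le h.
\end{equation}

By \eqref{basic} there is a height $t_*\in(h-1,h)$ such that $z_*=z_{t_*}$ has $V_{t_*}(z_*)\lesssim n$. The estimates above show that, with a larger $C$,
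\begin{equation}\label{zstar}
\|(z_*)_I\|\text{ is $\lesssim h^C$ in degree $j$, and negligible in degree $>j$.}
\end{equation}
Let $L=m^2+m$. Divide $[(1-2\varepsilon)h,(1-\varepsilon)h]$ into $2L$ equal intervals and apply \eqref{basic} to every second one. This gives heights $t_1<\dots<t_L$ in that range, pairwise at distance $\gtrsim h$, with
$$V_{t_l}(z_{t_l})\lesssim n/h.$$

If $I$ is principal, then $dx_I$ is $(\Lambda n_h)^{-1}$ times a Euclidean unit form. So Lemma \ref{growth} and \eqref{basic} give
\begin{equation}\label{princ}
|dx_I|_t\lesssim e^{-\delta(h-t)}/n_h,\qquad\|(T_{s,t})_I\|\lesssim\theta e^{-\delta(h-t)}\qquad(0\le s\le t\le h).
\end{equation}
If $|I|=k-1$ and $I\supset F$, then $dx_I$ is $n_h^{-1}$ times a Euclidean unit form, and \eqref{tzero} gives
\begin{equation}\label{bottom}
\|(z_{t_0})_I\|\lesssim\theta.
\end{equation}

\medskip\noindent\emph{Step 2: a filling $Y$ of $z_*$ whose non-principal components are negligible.}
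Let $\eta>0$ be a negligible upper bound for the total norm of the components of $z_*$ of degree $>j$. Apply Lemma \ref{round} in all $m$ coordinates, with mesh $\ell=(4\eta)^{1/(k-1)}$, and call the operators $Q'$ and $H'$. The expected number of cells of degree $>j$ in $Q'z_*$ is at most $1/4$. By \eqref{zstar}, the components of $H'z_*$ of degree $>j$ have expected norm $\lesssim\ell h^C$. So we can choose the grid so that $Q'z_*$ has no cells of degree $>j$ and the non-principal components of $H'z_*$ are negligible.

Every cell of $Q'z_*$ then contains all the directions of $F$, or all but one. Sweep $Q'z_*$ to infinity in the positive $x_1$ direction, which lies in $F$. With a suitable orientation this gives a locally finite chain $Z$ with $\partial Z=Q'z_*$, and $Z$ has only principal components. Put $Y=Z-H'z_*$, so that $\partial Y=z_*$.

If $f\ge2$, then $Y$ is compact. Indeed, the projection of $Q'z_*$ along $x_1$ is a compact cycle all of whose cells contain the direction $x_2$. By \eqref{stokes} its components are invariant under translation in $x_2$, so it is zero. If $f=1$, then $Y$ is bounded in all directions except that of positive $x_1$, and it is a product with a ray for large $x_1$. Lemma \ref{round}, applied in the coordinates $E$, and Lemma \ref{gag} both remain valid in this situation.

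From now on $\chi_J$ has mesh $1$, and we put
$$u_J=Y_{F\cup J}*\chi_J.$$
These are integer-valued functions on $F\times E$. In the next two steps we show that
\begin{equation}\label{key}
\mix{u_J}\lesssim\theta.
\end{equation}
Let $\rho=e^{-\sqrt h}$, and let $\varphi$ be a smooth even probability density on $E$, supported in $[-\rho,\rho]^E$, with $\|\nabla\varphi\|\lesssim1/\rho$. For large $h$, the quantity $\rho h^C$ is less than $\theta$, and so is $h^C/\rho$ times any negligible quantity.

\medskip\noindent\emph{Step 3: $\mix{u_J*\varphi}\lesssim\theta$.}
Put $Y^*=Y$, and $Y^l=Y+T_{t_l,t_*}$ for $1\le l\le L$. For each $l\in\{1,\dots,L,*\}$ we have $\partial Y^l=z_{t_l}$, and by \eqref{slack} the non-principal components of $Y^l$ are negligible. Let $y^l\colon F\times E\to\bigwedge^jE$ be the function with coordinates $Y^l_{F\cup J}*\varphi$. We give $\bigwedge^jE$ the $\ell^1$ norm in these coordinates, and define
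$$g_*=|y^*|,\qquad g_l=|e^{-t_lN}y^l|\quad(1\le l\le L).$$

We first estimate some derivatives of these functions. Let $v\in F$, and let $\omega$ be a constant $j$-form on $E$, both with rescaled coefficients $\lesssim h^C$. For a test function $\psi$ with $|\psi|\le1$, put $\tilde\psi=\psi*\varphi$. Then
$$d(\tilde\psi\,\iota_vdx_F\wedge\omega)=(\partial_v\tilde\psi)\,dx_F\wedge\omega+d_E\tilde\psi\wedge\iota_vdx_F\wedge\omega.$$
The last term has degree $j+1$ and coefficients $\lesssim h^C/\rho$, so its integral over $Y^l$ is at most $\theta$ in absolute value. Stokes' theorem on $Y^l$ therefore gives
\begin{equation}\label{deriv}
\|\partial_v\,\omega(y^l)\|\le V_{t_l}(z_{t_l})\,|v|_{t_l}\,|dx_F\wedge\omega|_{t_l}+\theta.
\end{equation}

If $v$ is a rescaled basis vector of $P$, then $|v|_{t_*}\lesssim1$. Taking $\omega=dx_J$ in \eqref{deriv}, using \eqref{princ}, and summing over $J$, we get
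\begin{equation}\label{derP}
\|\partial_vg_*\|\lesssim\theta.
\end{equation}
For a block of $R$ with first basis vector $e_0$, put $v(t)=\Lambda h\,e^{tN}e_0$. Its rescaled coordinates are $(t/h)^r/r!$, and $|v(t)|_t=\Lambda he^{-\delta t}$. Take $\omega=dx_J\circ e^{-tN}$. Since $e^{tN}$ has determinant $1$ on $F$ and $D-N$ is diagonal,
$$|dx_F\wedge\omega|_t=|dx_{F\cup J}\circ e^{t(D-N)}|\le\frac{e^{\delta t}}{\Lambda n_h}.$$
At $t=t_l$ the product in \eqref{deriv} is thus $\lesssim(n/h)(h/n_h)=\theta$, and so
\begin{equation}\label{derR}
\|\partial_{v(t_l)}g_l\|\lesssim\theta\qquad(1\le l\le L).
\end{equation}

Let $\mathcal A\subset\{1,\dots,L\}$ have $m$ elements. Form a basis of $F$ from the rescaled basis of $P$ together with, in each block of $R$ of size $a$, the vectors $v(t_l)$ for $a$ different $l\in\mathcal A$. By Vandermonde's formula its determinant has absolute value $\gtrsim1$. Lemma \ref{gag}, \eqref{derP} and \eqref{derR} give
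\begin{equation}\label{mins}
\mix{\min_{l\in\mathcal A\cup\{*\}}g_l}\lesssim\theta.
\end{equation}

It remains to compare $g_*$ with these minima. Put
$$w=|y^*-y^1|+\sum_{l=1}^L|e^{-t_lN}(y^l-y^1)|.$$
By \eqref{princ}, $\|w\|\lesssim\theta+\theta h^Ce^{-\delta\varepsilon h}\lesssim\theta$. Fix a point of $F\times E$ and apply \eqref{lagrange} to the polynomial $t\mapsto e^{-tN}y^1$. Among any $m^2+1$ of the indices $l$ there is one with $|y^1|\lesssim|e^{-t_lN}y^1|$. Hence this inequality holds for at least $L-m^2=m$ indices, and for each of them $g_*\lesssim g_l+w$. Therefore, at every point,
$$g_*\lesssim w+\sum_{|\mathcal A|=m}\ \min_{l\in\mathcal A\cup\{*\}}g_l.$$
With \eqref{mins} this gives $\mix{g_*}\lesssim\theta$. Finally, $u_J*\varphi$ is a coordinate of $y^*$ convolved with the probability measure $\chi_J$, so $\mix{u_J*\varphi}\lesssim\theta$.

\medskip\noindent\emph{Step 4: $\mix{u_J-u_J*\varphi}\lesssim\theta$.}
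For $I=F\cup J$ and $i\in I$, formula \eqref{stokes} says that
\begin{equation}\label{exchange}
\partial_iY_I=\pm(z_*)_{I-i}+\sum_{i'\in E\setminus J}\pm\,\partial_{i'}Y_{I-i+i'}.
\end{equation}
Call $\zeta$ a \emph{thin $J$-measure} if it is Lebesgue measure on a rectangle in $E$ with directions $E\setminus J$, all of whose sides are at most $1$ and one of whose sides is at most $\rho$. Then $\|\zeta\|\le\rho$, and $\|\partial_{i'}\zeta\|\le2$ for $i'\in E\setminus J$. Convolve \eqref{exchange} with $\zeta$, for $i\in F$. The first term on the right has norm $\lesssim\rho h^C$ by \eqref{zstar}. The others involve non-principal components of $Y$ and are negligible. So Lemma \ref{gag}, with every $g_i$ equal to $|Y_I*\zeta|$, gives
\begin{equation}\label{thin}
\mix{Y_{F\cup J}*\zeta}\lesssim\theta\qquad\text{for every $J$ and every thin $J$-measure $\zeta$.}
\end{equation}

The function $u_J*\varphi$ is an average of translates of $u_J$. It therefore suffices to show that translating $u_J$ by at most $\rho$ in a single direction $i\in E$ changes it by a function of norm $\mix{\cdot}\lesssim\theta$. If $i\notin J$, then the translation changes $\chi_J$ by a difference of two thin $J$-measures, and \eqref{thin} applies.

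If $i\in J$, let $\xi$ be Lebesgue measure on the box swept out by the support of $\chi_J$ during the translation. The change in $u_J$ is $\pm\partial_iY_I*\xi$, which by \eqref{exchange} equals
$$\pm(z_*)_{I-i}*\xi+\sum_{i'\in E\setminus J}\pm\,Y_{I-i+i'}*\partial_{i'}\xi.$$
Each $\partial_{i'}\xi$ is a difference of two thin $(J-i+i')$-measures, so \eqref{thin} bounds the sum. For the first term, write $z_*=z_{t_0}-\partial T_{t_0,t_*}$. We have $\|\xi\|\le1$, and $\|\partial_{i'}\xi\|\le2$ for every $i'\notin I-i$. Since $I-i\supset F$, the estimates \eqref{princ} and \eqref{bottom}, together with \eqref{stokes}, give $\|(z_*)_{I-i}*\xi\|\lesssim\theta$. This completes the proof of \eqref{key}.

\medskip\noindent\emph{Step 5: the filling of $z$.}
Write $u_J=u_J'+u_J''$ so as to realize \eqref{key}. Let $Q$ and $H$ be the operators of Lemma \ref{round} in the coordinates $E$, with rescaled mesh $1$. In standard coordinates the mesh is $\Lambda$. The chain
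$$T_{0,t_0}-Hz_{t_0}+QT_{t_0,t_*}+QY$$
has boundary $z$. By \eqref{tzero}, Lemma \ref{growth}, and Lemma \ref{round}(i) in standard coordinates, its first three terms have expected Euclidean volume $\lesssim\Lambda n$. The non-principal components of $QY$ have negligible expected norm.

The principal components of $QY$ are given by the functions $u_c=u_J(\cdot,b_c)$, one for each $j$-cell $c$, where $J$ is the set of directions of $c$. They split as $u_c=u'_c+u''_c$. For each $J$ the centers $b_c$ form a uniformly random translate of the unit lattice, so
$$\Sigma=\sum_c\bigl(\|u_c'\|_{L^{f'}}+\|u_c''\|_{L^1}\bigr)$$
has expectation $\lesssim\theta$. By Markov's inequality, some grid satisfies all of these bounds at once, with larger constants. Now fix $\theta$ small enough that $\Sigma\le1/4$.

We use the fact that $u_c$ takes integer values. Where $|u'_c|\le1/2$ we have $|u_c|\le2|u_c''|$. The set where $|u'_c|>1/2$ is null if $f=1$. If $f\ge2$, the integral of $|u'_c|$ over that set is at most $2^{f'-1}\|u'_c\|_{L^{f'}}^{f'}\le\|u'_c\|_{L^{f'}}$. Hence
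$$\sum_c\|u_c\|_{L^1}\le2\Sigma\le1.$$
By \eqref{convert}, $V(QY)\lesssim\Lambda n_h$. When $f=1$ this also shows that $QY$ is compact, since it has finite volume and is a product with a ray for large $x_1$. Thus $FV(z)\lesssim\Lambda n_h$, which is the first half of \eqref{goal}.

\subsubsection{Sharpness}

Take a selection of weight $\delta$ and shear $\sigma$. It uses every block of $F$ in full. Let $U_0\subset E$ be the $j$-plane spanned by the first $k_i$ standard basis vectors of each block of $E$, and put $U=e^{hN}U_0$. Let $B$ be the product of the rescaled unit cube of $F$ with a Euclidean cube of side $\Lambda$ in $U$. Orthogonal projection onto the plane of $B$ shows that
$$FV(\partial B)=V(B)=\Lambda n_h.$$
By Lemma \ref{growth}, for $0\le t\le h$,
\begin{equation}\label{lid}
V_t(B)\approx\Lambda n_h\,e^{-\delta t}\Bigl(\frac{1+h-t}{h}\Bigr)^{\sigma}=n_h\,e^{\delta(h-t)}(1+h-t)^\sigma.
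\end{equation}
In particular $V_t(B)\lesssim\Lambda n_he^{-\delta t}$.

Fill $\partial B$ in $G_D$ by the walls $\partial B\times[0,h]$ and the lid $B\times\{h\}$. The lid has volume $\lesssim n_h$. Suppose a linear form $\omega$ equals $1$ on one edge of $B$ and vanishes on the other edge directions. Then a face omitting that edge has $V_t$-volume at most $V_t(B)|\omega|_t$. There are three cases.
\begin{itemize}
\item For an edge in $P$, the corresponding $dx_i$ has $|dx_i|_t\lesssim(1+h-t)^me^{-\mu_p(h-t)}$. The face has volume $\lesssim n_h(1+h-t)^{m+\sigma}e^{-(\mu_p-\delta)(h-t)}$.
\item For an edge in $R$, we have $|dx_i|_t\lesssim e^{\delta t}/(\Lambda h)$. The face has volume $\lesssim n_h/h$.
\item For an edge in $U$, we can take $\omega$ of Euclidean norm $1/\Lambda$ and vanishing on $F$. Then $|\omega|_t\lesssim\Lambda^{-1}(1+t)^me^{\mu_{f+1}t}$, and the face has volume $\lesssim n_h(1+t)^me^{-(\delta-\mu_{f+1})t}$.
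\end{itemize}
In each case the integral over $[0,h]$ is $\lesssim n_h$. This gives the second half of \eqref{goal}, and proves Theorem \ref{half}.\qed

\subsection{Abelian-by-cyclic groups}\label{abc}

We return to the matrix $D$ that comes from $M$.

\medskip\noindent{\bf Theorem \ref{main}.}
If $M$ has an eigenvalue off the unit circle and $2\le k\le m$, then $\VolD^k\asymp\max\{\Phi_D,\Phi_{-D}\}$.

\begin{proof}
If $k=m$ and $d=1$, then $\delta=\sigma=0$ for both $D$ and $-D$. The distortion is then linear, by Proposition \ref{reduce} and Lemma \ref{growth}. In every other case $\delta(D)>0$, because the $\mu_i$ are not all zero and their sum is $\log d\ge0$. So $\Delta_D\asymp\Phi_D$.

If $\delta(-D)\ne0$, then $\Delta_{-D}\asymp\Phi_{-D}$ by Theorem \ref{half} or Lemma \ref{growth}, and Proposition \ref{reduce} finishes the proof. If $\delta(-D)=0$, we must show that $\Delta_{-D}\preceq\Phi_D$.

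Suppose first that $-D$ has a positive eigenvalue. Then its $k$th largest eigenvalue is some $-b<0$. For $\epsilon>0$, replacing $-D$ by $-D+\epsilon I$ shrinks the metric on the upper half-space and leaves it unchanged at height zero. Hence $\Delta_{-D}\le\Delta_{-D+\epsilon I}$. The new matrix has $\delta=k\epsilon$ and $\alpha\ge b$, by the formula $\alpha=\sum_{i\le k}\max\{\delta-\mu_i,0\}$. For small $\epsilon$, Theorem \ref{half} bounds $\Delta_{-D+\epsilon I}$ by a smaller power of $n$ than the one in $\Phi_D$.

Otherwise the $k$ largest eigenvalues of $-D$ are zero, so all $\mu_i\ge0$. For $D$ we then have $\nu=0$ and $\alpha=(k-1)\delta$. Also $\kappa\le1$, since $\mu_1=\delta$ forces $\mu_2=0$. So $\Phi_D\succeq(n^k/\log n)^{1/(k-1)}$. Now let $D'=(1)\oplus(-D)$. Including $\R^m$ in $\R^{m+1}$ and projecting back shows that $\Delta_{-D}\le\Delta_{D'}$. The matrix $D'$ has $\delta=\kappa=1$ and $\nu=0$, so Theorem \ref{half} gives $\Delta_{D'}\asymp(n^k/\log n)^{1/(k-1)}$.
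\end{proof}

\begin{proof}[Proof of Corollary \ref{top}]
When $k=m$ there is only one selection, so $\delta=\log d$ and $\sigma=0$. If $d=1$, apply Proposition \ref{reduce} and Lemma \ref{growth}. If $d>1$, Theorem \ref{main} gives $\VolD^m\asymp n^{1+\beta}(\log n)^{-\kappa\beta}$, and it remains to find $\kappa$.

Let $\lambda$ be an eigenvalue with $|\lambda|=d$, and let $g\in\Z[x]$ be its minimal polynomial, of degree $r$. Both $\lambda$ and $\bar\lambda$ are roots of $g$. Taking the norm of $\lambda\bar\lambda=d^2$ in the splitting field gives $|g(0)|=d^r$. But $g(0)$ divides $\det M$, so $r=1$ and $\lambda=\pm d$. Two such eigenvalues, counted with multiplicity, would make $d^2$ divide $d$. Thus $\kappa=1$ if $\pm d$ is an eigenvalue, and $\kappa=0$ otherwise.

It follows that none of the invariants change when $D$ is replaced by its diagonal part. Theorem \ref{half} and Lemma \ref{growth} apply to that real matrix as well, which proves Conjecture \ref{conjtop}.
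\end{proof}

\subsection{Other matrices}\label{nilsec}

We now suppose that every eigenvalue of $M$ lies on the unit circle, so that $D=N$. By Kronecker's theorem the eigenvalues are roots of unity. Hence $M$ has finite order exactly when $N=0$. Since $N$ and $-N$ are orthogonally conjugate, Proposition \ref{reduce} gives $\VolD^k\asymp\Delta_N$.

Order the blocks by decreasing size. If $N\neq0$ and $k<m$, then some selection has positive shear. Indeed, take $k_1=\max\{1,k-m+a_1\}$, which lies strictly between $0$ and $a_1$, and distribute the remaining $k-k_1\le m-a_1$ among the other blocks. In particular $\tau\ge1$.

\begin{proof}[Proof of Theorem \ref{nil}]
\emph{The upper bound.} Let $T$ fill $z$ with volume at most $n$. By \eqref{tzero} it is enough to fill $w=z_{t_0}$. We work in standard coordinates. Let $\varphi_\ell$ be a fixed smooth, compactly supported probability density on $\R^m$ dilated to scale $\ell\ge1$. Put $w_\ell=w*\varphi_\ell$, which is a real cycle, and let $\gamma=1/(\tau+1)$. We claim that
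\begin{equation}\label{smooth}
V(w_\ell)\lesssim n\ell^{-\gamma}.
\end{equation}

Put $h=\ell^\gamma$. For a set $I$ of $k-1$ indices, let $\omega_t=dx_I\circ e^{-tN}$, so that $|\omega_t|_t=1$. For $r,t\in[0,h]$ and any coordinate $x_i$ we have
\begin{equation}\label{tau}
|dx_i\wedge\omega_t|_r=|(dx_i\circ e^{rN})\wedge(dx_I\circ e^{(r-t)N})|\lesssim h^\tau.
\end{equation}
To see this, give the coordinates in a block of size $a$ the positions $0,\dots,a-1$. A nonzero term of the expansion has the same number of indices in each block as $i$ and $I$ have together, and these numbers form a selection $\kk$. Its coefficient is $\lesssim h^u$, where $u$ is the total decrease in position. A block of size $a$ with $b$ indices contributes at most $b(a-b)$ to $u$. The exception is the block containing $i$, where $i$ may repeat an index of $I$, and this adds at most $b-1$. So $u\le\tau$.

As in Step 1, choose $m^2+1$ heights $t_l\in[0,h]$, pairwise at distance $\gtrsim h$, with $V_{t_l}(z_{t_l})\lesssim n/h$. By \eqref{lagrange}, $dx_I=\sum c_l\omega_{t_l}$ with $|c_l|\lesssim1$. The cycle $w-z_{t_l}$ bounds, up to sign, the projection of a part of $T$ below height $h$. So if $|\psi|\le1$ and $|d\psi|\lesssim1/\ell$, then Stokes' theorem, \eqref{basic} and \eqref{tau} give
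$$\Bigl|\int_w\psi\,dx_I\Bigr|\lesssim\sum_l\Bigl|\int_w\psi\,\omega_{t_l}\Bigr|\lesssim\frac nh+\frac{nh^\tau}{\ell}=2n\ell^{-\gamma}.$$
Taking $\psi$ to be a mollified test function proves \eqref{smooth}.

For any real cycle $y$, averaging the prisms swept out by translations shows that $y-y*\varphi_\ell$ bounds a real current of mass $\lesssim\ell V(y)$. Apply this to $w-w_1$ and to the two terms of
$$w_\ell-w_{2\ell}=(w_\ell-w_\ell*\varphi_{2\ell})-(w_{2\ell}-w_{2\ell}*\varphi_\ell).$$
Since $\gamma<1$, summing shows that for each power $\ell$ of $2$ we have $w=w_\ell+\partial S^\ell$, with $S^\ell$ a real current of mass $\lesssim n\ell^{1-\gamma}$.

We now return to integral chains. Let $Q_\ell$ be the operator of Lemma \ref{round} in all coordinates, with mesh $\ell$, and let $\bar\chi_I$ be $\chi_I$ normalized to have total mass $1$. Part (ii) of that lemma gives $\Ex\|(Q_\ell w)_I\|=\|w_I*\bar\chi_I\|$. Since $\|\partial_i\bar\chi_I\|=2/\ell$ for $i\notin I$, formula \eqref{stokes} yields
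$$\Ex V(Q_\ell w)\lesssim V(w_\ell)+V(S^\ell)/\ell\lesssim n\ell^{-\gamma}.$$
A nonzero cubical $(k-1)$-chain of mesh $\ell$ has volume at least $\ell^{k-1}$. So for some power of two $\ell_0\approx n^{1/(k-1+\gamma)}$, we have $Q_{\ell_0}w=0$ with probability at least $3/4$.

Choose $o$ uniformly in $[0,\ell_0)^m$, and for every dyadic $\ell\le\ell_0$ use the cutting hyperplanes $x_i\in o_i+\ell\Z$. In each coordinate, send a grid value of mesh $\ell$ to the nearest one of mesh $2\ell$, and interpolate linearly. The resulting cellular map is $2$-Lipschitz and moves points by $\lesssim\ell$. It carries $Q_\ell w$ to $Q_{2\ell}w$, because the cells mapped onto a given coarse cell of the same dimension are those whose dual cubes tile its dual cube. Hence $FV(Q_\ell w-Q_{2\ell}w)\lesssim\ell V(Q_\ell w)$. Also $w-Q_1w$ has a filling of expected volume $\lesssim n$, by Lemma \ref{round}(i). By Markov's inequality, some $o$ gives
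$$FV(w)\lesssim\sum_{\text{dyadic }\ell\le\ell_0}n\ell^{1-\gamma}\lesssim n^{1+\frac{1-\gamma}{k-1+\gamma}}=n^{1+\frac{\tau}{(k-1)\tau+k}}.$$

\emph{The lower bound.} Fix a selection, and write $s=s(\kk)$ and $q=q(\kk)$. Let $A_he_r=h^re_r$ as in Lemma \ref{growth}, and put $\ell_i=h^{s+1-a_i+k_i}$. Let $B$ be the parallelepiped whose edges in the $i$th block are $\ell_iA_he^Ne_r$ for $0\le r<k_i$. We have $e^{-tN}A_he^N=A_he^{(1-t/h)N}$. So for $0\le t\le h$, the wedge of any $b$ of the edges in block $i$ has $|\cdot|_t$-norm
$$\lesssim\ell_i^{\,b}\,h^{(a_i-1)+\dots+(a_i-b)}.$$
For $b=k_i$, Lemma \ref{growth} shows that this bound is attained up to a constant at $t=0$, and that the norm at $t=h$ is smaller by a factor $\approx h^{k_i(a_i-k_i)}$. The blocks are orthogonal, so
$$FV(\partial B)=V(B)\approx h^{ks+q},\qquad V_h(B)\approx h^{(k-1)s+q}.$$
A face omitting an edge in block $i$ has $V_t$-volume
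$$\lesssim\frac{V(B)}{\ell_ih^{a_i-k_i}}\approx h^{(k-1)s+q-1}.$$
Thus the walls of height $h$ and the lid fill $\partial B$ with volume $\lesssim h^{(k-1)s+q}$. This gives the stated lower bound.

\emph{The sharp case.} Suppose $c\ge k$ and $a_1\le a_k+1$, and put $s_0=\sum_{i\le k}(a_i-1)$. For $b\ge1$ we have $b(a-b)+(b-1)\le(a-1)+(b-1)(a-2)$. Since every $a_i-2$ is at most $a_k-1$, each selection satisfies
$$s(\kk)+\max_ik_i-1\le\sum_{k_i\ge1}\bigl((a_i-1)+(k_i-1)(a_k-1)\bigr)\le s_0.$$
The selection $k_1=\dots=k_k=1$ has $s=s_0$ and $q=k$. So $\tau=s_0$ and the two bounds coincide.
\end{proof}

For example, if $M=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)\oplus(1)$, then $\Gamma_M$ is the product of the Heisenberg group with $\Z$, and $\VolD^2\asymp n^{4/3}$.

\begin{proof}[Proof of Corollary \ref{fin}]
If $M$ has finite order, then $D=0$, and the distortion is linear by Proposition \ref{reduce} and Lemma \ref{growth}. If $M$ has an eigenvalue off the unit circle, then $\delta>0$ because $k<m$, and Theorem \ref{main} gives superlinear distortion. In the remaining case, apply Theorem \ref{nil} to a selection of positive shear.
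\end{proof}

The only cases in which $\VolD^k$ is still undetermined are therefore those where the two bounds of Theorem \ref{nil} differ.

\begin{question}
In the setting of Theorem \ref{nil}, is the largest of the lower bounds always sharp?
\end{question}

\end{document}
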